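\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\AC}{\mathcal{AC}}

\title[A single braid and knots of every large genus]{A single braid yields hyperbolic knots of every large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be an $n$-braid whose closure is a knot and let $\beta$ be a non-central pure $n$-braid. We show that every sufficiently large integer is the genus of a hyperbolic knot of bridge number $n$ obtained by closing the product of $\alpha$ and a conjugate of $\beta$. This strengthens a theorem of Ito on normal subgroups of the braid groups. We also show that Bigelow's conjecture on the powers of a braid fails exactly when $n\geq 4$, and we prove a corrected version. The proofs use the arc and curve graph and a theorem of Scharlemann and Thompson.
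\end{abstract}
\maketitle

\section{Introduction}

It is a long-standing question whether the Jones polynomial, or another given quantum invariant, can tell every non-trivial knot from the unknot.

One approach goes through the braid groups. A finite dimensional module $V$ over a quantum group $U_q(\mathfrak g)$ defines representations $\rho_V\colon B_n\to \mathrm{GL}(V^{\otimes n})$. The associated invariant $Q^V$ of the closure $\widehat\beta$ depends only on $\rho_V(\beta)$ and the exponent sum of $\beta$ (see \cite{oht}). So $Q^V$ cannot see the kernel of $\rho_V$, and one has to understand how the elements of the kernel change a knot.

Put $\delta=\sigma_1\sigma_2\cdots\sigma_{n-1}$, a braid whose closure is the unknot. Bigelow made two conjectures in this direction. The first \cite[Conjecture 3.1]{big} states that for each non-trivial $\beta\in B_n$, the closure of $\beta^k\delta$ is a non-trivial knot for some $k\in\Z$. The second \cite[Conjecture 3.2]{big} is weaker: it replaces the powers of $\beta$ by a normal subgroup, and $\delta$ by any braid closing to the unknot. Ito \cite{ito} proved the second in a strong form. He showed that if $H$ is a non-central normal subgroup and $\widehat\alpha$ is the unknot, then the closures of the braids in $\alpha H$ include hyperbolic knots of braid index $n$ and arbitrarily large genus.

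Later, Feller and Hubbard \cite{fh} made the criterion for the braid index explicit, and an inequality of Feller \cite{fe} shows that the slice genus is unbounded in Ito's theorem as well. Generic closed braids are known to be hyperbolic \cite{ma,ir,wz} and of large genus \cite{ir}. These results bound the genus only from below, and they do not address the bridge number.

We replace the normal subgroup by one conjugacy class, the lower bound for the genus by an exact value, and the braid index by the bridge number. From now on $n\geq3$ unless we say otherwise. Note that a closed $n$-braid of bridge number $n$ also has braid index $n$.

\begin{theorem}
\label{theorem:main}
Let $\alpha$ be an $n$-braid whose closure is a knot, and let $\beta$ be a non-central pure $n$-braid. For every sufficiently large integer $g$, there is a conjugate $\beta'$ of $\beta$ such that the closure of $\alpha\beta'$ is a hyperbolic knot of genus exactly $g$ and bridge number $n$.
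\end{theorem}

Every non-central normal subgroup contains a pseudo-Anosov braid \cite[Lemma 2.5]{lo}, and so a non-central pure braid. Hence Theorem \ref{theorem:main} contains Ito's theorem. For quantum invariants it gives the following.

\begin{corollary}
\label{cor:quantum}
Suppose that $\rho_V$ is not faithful on $B_{n_0}$. Let $n>n_0$, and let $K$ be a knot of braid index at most $n$. For every sufficiently large $g$ there is a hyperbolic knot $K'$ of genus $g$ and bridge number $n$ with $Q^V(K')=Q^V(K)$.
\end{corollary}

When a whole normal subgroup is available, one can prescribe the smooth slice genus $g_4$ too.

\begin{theorem}
\label{theorem:slice}
Let $H$ be a non-central normal subgroup of $B_n$.
\begin{enumerate}
\item If $\widehat\alpha$ is a knot and $s>g_4(\widehat\alpha)$ is an integer, then the closures of the braids in $\alpha H$ include hyperbolic knots of bridge number $n$, slice genus exactly $s$, and arbitrarily large genus.
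\item For every sufficiently large $g$, some braid in $\delta H$ closes to a hyperbolic ribbon knot of genus $g$ and bridge number $n$.
\end{enumerate}
\end{theorem}

The kernel of the Burau representation is non-central for $n\geq5$ \cite{big5}, so we get an unconditional consequence.

\begin{corollary}
Fix $n\geq5$, and consider the hyperbolic knots with trivial Alexander polynomial whose bridge number and braid index are $n$. Every integer $s\geq0$ is the smooth slice genus of such a knot, and every sufficiently large integer is the genus of such a knot which is ribbon.
\end{corollary}

Next we ask what happens when conjugation is not allowed. We say that $\alpha$ \emph{reverses} a pseudo-Anosov braid $\beta$ if $\alpha\beta^r\alpha^{-1}\beta^r$ is central for some $r\geq1$.

\begin{theorem}
\label{theorem:powers}
Let $\widehat\alpha$ be a knot and let $\beta$ be a pure pseudo-Anosov $n$-braid.
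\begin{enumerate}
\item If $\alpha$ does not reverse $\beta$, then for all large $|k|$ the closure of $\alpha\beta^k$ is a hyperbolic knot of bridge number $n$, and its genus grows linearly in $|k|$.
\item If $\alpha$ reverses $\beta$, then $n$ is even and every $\alpha\beta^k$ is conjugate to a power of $\delta$.
\end{enumerate}
\end{theorem}

This tells us exactly how far normality can be dropped from Ito's theorem for subgroups that contain a pseudo-Anosov braid.

\begin{corollary}
\label{cor:subgroup}
Let $H$ be any subgroup of $B_n$ containing a pseudo-Anosov braid, and let $\widehat\alpha$ be a knot. The closures of the braids in $\alpha H$ include hyperbolic knots of bridge number $n$ and arbitrarily large genus if and only if $\alpha H$ contains a non-periodic braid whose closure is a knot. This always holds if $n$ is odd, or if $H$ contains two independent pseudo-Anosov braids.
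\end{corollary}

The second case of Theorem \ref{theorem:powers} does occur, and it settles Bigelow's first conjecture.

\begin{theorem}
\label{theorem:bigelow}
\mbox{}
\begin{enumerate}
\item Conjecture 3.1 of \cite{big} is true for $n\leq3$ and false for $n\geq4$. For each $n\geq4$ there is a non-trivial pure braid $\beta$ such that $\beta^k\delta$ closes to the unknot for all $k\in\Z$. A pseudo-Anosov counterexample exists if and only if $n\geq 4$ is even.
\item For every non-trivial pure $n$-braid $\beta$, there are signs $\varepsilon_i=\pm1$ such that the closure of $\beta\sigma_1^{\varepsilon_1}\cdots\sigma_{n-1}^{\varepsilon_{n-1}}$ is a non-trivial knot.
\end{enumerate}
\end{theorem}

We do not classify the reducible counterexamples. Nor do we prescribe the genus and the slice genus at the same time, except for ribbon knots.

Ito's proof is based on the Dehornoy ordering. We measure the complexity of a braid in a different way. Regard $B_n$ as the mapping class group of a disc $D$ with $n$ marked points. A \emph{curve} is a simple closed curve enclosing at least $2$ and at most $n-1$ marked points. An \emph{arc} is an essential simple arc whose ends lie on $\partial D$ or at marked points and whose interior avoids both. Isotopies may slide the ends along $\partial D$. The graph $\AC$ has the isotopy classes of arcs and curves as vertices, and two of them are adjacent if they have representatives with disjoint interiors. The \emph{translation distance} of a braid $\phi$ is
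\[ d(\phi)=\min_{a} d_{\AC}(a,\phi a). \]
We write $\lambda(\phi)$ for the dilatation of a pseudo-Anosov braid $\phi$.

\begin{theorem}
\label{theorem:distance}
Let $\phi$ be an $n$-braid whose closure $K$ is a knot, and suppose that $d(\phi)\geq7$.
\begin{enumerate}
\item $K$ is hyperbolic, and $2g(K)-1\geq \frac n6\,(d(\phi)-6)$.
\item $\phi$ is pseudo-Anosov, and $\lambda(\phi)\leq n^{42(2g(K)-1)}$.
\item If $d(\phi)\geq 6n+11$, then the bridge number of $K$ is $n$.
\end{enumerate}
\end{theorem}

With other constants, (1) can be derived from the cusp estimates of Futer and Schleimer \cite{fs}; compare \cite{ma,wz}. Our count is a variant of the braid foliation arguments of Bennequin and Birman--Menasco (see \cite{bf,i2}) and of the arguments of Bachman and Schleimer \cite{bs}. Part (3) is an analogue for closed braids of theorems of Johnson \cite{jo} and Cengiz \cite{ce} on Heegaard splittings of open books. Like Cengiz, we use Gabai's thin position \cite{ga}.

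To pass from bounds on the genus to its exact value we use the next theorem. Here $\chi(L)$ is the largest Euler characteristic of an oriented spanning surface of $L$ without closed components.

\begin{theorem}
\label{theorem:st}
\cite[Theorem 1.4]{st}
Let $L_+,L_-,L_0$ be a skein triple of oriented links. Then two of the numbers $\chi(L_+)$, $\chi(L_-)$, $\chi(L_0)-1$ are equal and are no larger than the third.
\end{theorem}

We also need some standard facts on the curve graph $\C$ of $D$, which is the Farey graph if $n=3$. Fix a vertex $o$, write $(y|z)_x$ for the Gromov product, and put $\tau(\phi)=\lim_{j}d_\C(o,\phi^jo)/j$. The center of $B_n$ acts trivially. Since the natural projection from $\AC$ to $\C$ is coarsely Lipschitz, there is $\kappa>0$ with
\begin{equation}
\label{eqn:kappa}
d(\phi)\geq\kappa\,\tau(\phi)\quad\text{for all }\phi\in B_n.
\end{equation}

\begin{enumerate}
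\item[(C1)] \cite{mm1} The graph $\C$ is $\eta$-hyperbolic for some $\eta$, and $\tau(\gamma)>0$ if $\gamma$ is pseudo-Anosov. So $\gamma$ has exactly two fixed points $\gamma^\pm\in\partial\C$, and $\gamma^k\to\gamma^+$ uniformly outside any neighborhood of $\gamma^-$ in $\C\cup\partial\C$. As the action is cobounded, the points $\gamma^+$ are dense in $\partial \C$.
\item[(C2)] \cite{bef} If a braid $f$ sends $\gamma^+$ to $\gamma^+$ or $\gamma^-$, then it preserves $\{\gamma^+,\gamma^-\}$. Modulo the center, $\langle\gamma\rangle$ has finite index in the stabilizer of this pair. Hence $f$ is periodic or pseudo-Anosov. If $f\gamma^+=\gamma^+$, then $f$ commutes with a non-zero power of $\gamma$ modulo the center. If $f\gamma^+=\gamma^-$, then $f$ is periodic and reverses $\gamma$.
\item[(C3)] \cite[Theorem 3.1]{mm2} Let $T$ be the Dehn twist about a curve $c$, and let $y,z$ be curves crossing $c$. For large $|j|$, every geodesic from $y$ to $T^jz$ comes within distance $1$ of $c$. In particular $(y|T^jz)_c\leq1$.
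\item[(C4)] If vertices $y_i$ satisfy $(y_{i-1}|y_{i+1})_{y_i}\leq C$ and $d_\C(y_i,y_{i+1})\geq R>2C+2\eta$ for all $i$, then $d_\C(y_0,y_j)\geq j(R-2C-2\eta)$. This is the usual local-to-global property of hyperbolic spaces. Taking $y_i=f_k^io$, we see that if $f_ko$ and $f_k^{-1}o$ converge to distinct points of $\partial\C$, then $d_\C(o,f_ko)-\tau(f_k)$ is bounded.
\end{enumerate}

\begin{lemma}
\label{lemma:generic}
\mbox{}
\begin{enumerate}
\item Given finitely many non-central braids, there is a pseudo-Anosov braid $\gamma$ such that none of them fixes $\gamma^+$ or $\gamma^-$.
\item If neither $\alpha$ nor $\beta$ fixes $\gamma^+$, then $\tau(\alpha\gamma^k\beta\gamma^{-k})\to\infty$ as $k\to\infty$.
\item A non-central normal subgroup $H$ contains a pure pseudo-Anosov braid $h$. The braid $w=\sigma_1h\sigma_1^{-1}h^{-1}$ is a non-central pure element of $H$ with exponent sum zero.
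\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a braid $f$ fixes a non-empty open set $U\subset\partial\C$ pointwise, and choose $\gamma$ with $\gamma^+\in U$. By (C2) the fixed set of $f$ is invariant under a power of $\gamma$, so by (C1) it is all of $\partial\C$. The kernel of the action on $\partial\C$ is a normal subgroup with no pseudo-Anosov element, so it is central by \cite[Lemma 2.5]{lo}. Thus the fixed set of a non-central braid is closed and nowhere dense. By (C1) some $\gamma^+$ avoids the given finitely many fixed sets, and then so does $\gamma^-$ by (C2).

(2) Put $f_k=\alpha\gamma^k\beta\gamma^{-k}$. We have $\beta^{\pm1}\gamma^-\neq\gamma^-$, so (C1) gives $f_ko\to\alpha\gamma^+$ and $f_k^{-1}o\to\gamma^+$. Now apply (C4).

(3) Take for $h$ a power of the braid given by \cite[Lemma 2.5]{lo}. By (C2), $\sigma_1$ does not fix $h^+$, so $w\neq1$. A non-trivial braid with exponent sum zero is not central.
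\end{proof}

The next proposition produces every large genus. That the genus is eventually linear under full twists about one unknot was shown by Baker and Taylor \cite{bt}. We need half twists in two places at once, with opposite signs.

\begin{proposition}
\label{proposition:twist}
There is a constant $R=R(n)$ with the following property. Let $c$ be a curve enclosing two marked points and let $\sigma$ be the half twist about $c$. Let $P,Q$ be braids with $d_\C(c,Pc)\geq R$ and $d_\C(c,Qc)\geq R$. Suppose that the closure $K_k$ of
\[ \phi_k=P\sigma^kQ\sigma^{-k} \]
is a knot for every $k$. Then for all large $k$, the knot $K_k$ is hyperbolic of bridge number $n$, and $g(K_{k+1})=g(K_k)+1$.
\end{proposition}

\begin{proof}
Choose $R$ with $2\kappa(R-2-2\eta)\geq6n+11$. Then $R\geq2$, so the curves $P^{\pm1}c$ and $Q^{\pm1}c$ cross $c$.

\emph{Step 1: the translation distance is large.} Put $y_{2i}=\phi_k^ic$ and $y_{2i+1}=\phi_k^iPc$. As $\sigma$ fixes $c$, the distances between consecutive points are alternately $d_\C(c,Pc)$ and $d_\C(c,Qc)$. The Gromov products $(y_{i-1}|y_{i+1})_{y_i}$ are alternately
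\[ (P^{-1}c\,|\,\sigma^kQc)_c\quad\text{and}\quad(\sigma^kQ^{-1}c\,|\,Pc)_c. \]
By (C3), applied separately to even and odd $k$, both are at most $1$ for large $k$. So (C4) and (\ref{eqn:kappa}) give $d(\phi_k)\geq6n+11$. By Theorem \ref{theorem:distance}, $K_k$ is hyperbolic of bridge number $n$.

\emph{Step 2: the genus is unbounded.} By Theorem \ref{theorem:distance} (2), it suffices to show that $\lambda(\phi_{2j})\to\infty$. Let $T=\sigma^2$ and let $i(\cdot,\cdot)$ be the geometric intersection number. For curves $x,y$ we have \cite[Proposition 3.4]{fm}
\[ \bigl|\,i(T^jx,y)-|j|\,i(x,c)\,i(y,c)\bigr|\leq i(x,y). \]
Let $\|x\|$ be the sum of the intersection numbers of $x$ with a fixed filling pair of curves. For each fixed $y$, the number $i(x,y)$ is at most a constant times $\|x\|$. Hence there is $C\geq1$ such that, for $f\in\{P,Q\}$ and all $x$ and $j$,
\[ i(fT^jx,c)\geq|j|\,i(x,c)-C\|x\|,\qquad \|fT^jx\|\leq C|j|\,i(x,c)+C\|x\|. \]
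Take $C'\geq4C$ so large that the set $X$ of curves with $\|x\|\leq C'i(x,c)$ is not empty. If $x\in X$ and $|j|\geq2CC'$, then
\[ i(fT^jx,c)\geq\tfrac12|j|\,i(x,c),\qquad \|fT^jx\|\leq2C|j|\,i(x,c), \]
so $fT^jx\in X$. Thus $\phi_{2j}=(PT^j)(QT^{-j})$ maps $X$ into itself and multiplies $i(\cdot,c)$ by at least $j^2/4$ on $X$. The dilatation is the exponential growth rate of intersection numbers under iteration \cite[Chapter 14]{fm}, so $\lambda(\phi_{2j})\geq j^2/4$.

\emph{Step 3: the genus grows by one.} After a conjugation we may assume $\sigma=\sigma_1$. For any braid $U$ and a fixed sign, let $e_j$ be $-\chi$ of the closure of $U\sigma^{\pm j}$. The links with indices $j+1$, $j-1$ and $j$ form a skein triple, with $j$ as the smoothing. By Theorem \ref{theorem:st}, the maximum of $e_{j+1}$, $e_{j-1}$, $e_j+1$ is attained at least twice. So $e_j\geq e_{j-1}$ implies $e_{j+1}=e_j+1$, and then all later steps are also $+1$. If $e_k>e_0-k$, then $e_j\geq e_{j-1}$ for some $1\leq j\leq k$. Therefore, for $k\geq 0$,
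\begin{equation}
\label{eqn:step}
e_k>e_0-k\quad\Longrightarrow\quad e_{k+1}=e_k+1.
\end{equation}
Now let $e(k,l)$ be $-\chi$ of the closure of $P\sigma^kQ\sigma^{-l}$. Seifert's algorithm gives a constant $C_0$ with $e(k,l)\leq k+l+C_0$ for $k,l\geq0$. By Step 2 there is $k\geq0$ with $e(k,k)=2g(K_k)-1>C_0$. Then $e(k,k)>e(0,k)-k$, and (\ref{eqn:step}) in the first variable gives $e(k+1,k)=e(k,k)+1$. This number exceeds $C_0+1\geq e(k+1,0)-k$. So (\ref{eqn:step}) in the second variable gives $e(k+1,k+1)=e(k,k)+2$. Since this again exceeds $C_0$, induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main} and Corollary \ref{cor:quantum}]
The braid $\alpha$ is not central, because its closure is a knot. By Lemma \ref{lemma:generic} (1) there is $\gamma$ such that neither $\alpha$ nor $\beta$ fixes $\gamma^+$. Let $c_0$ be a curve enclosing two marked points, and put $c=\gamma^Nc_0$. As $N\to\infty$ we have $c\to\gamma^+$, so $d_\C(c,\alpha c)$ and $d_\C(c,\beta c)$ tend to infinity. Fix $N$ for which both are at least $R$. Since $\beta$ is pure, each $\alpha\sigma^k\beta\sigma^{-k}$ closes to a knot. The theorem follows from Proposition \ref{proposition:twist} with $P=\alpha$ and $Q=\beta$.

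In the corollary, the kernel of $\rho_V$ on $B_n$ contains a non-trivial element of $B_{n_0}$, so it is non-central. Write $K$ as the closure of an $n$-braid $\alpha$, and take for $\beta$ the element $w$ of Lemma \ref{lemma:generic} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:slice}]
Let $h,w\in H$ be as in Lemma \ref{lemma:generic} (3).

(1) Multiplying a braid by a conjugate of $w^{\pm1}$ changes its closure by two oriented band moves. If the closure is a knot, this changes $g_4$ by at most $1$.

Let $H_0\subset H$ be the normal closure of $w$. A non-trivial normal subgroup is unbounded in the Dehornoy ordering \cite[Theorem 3]{ito}. The fractional Dehn twist coefficient $\omega$ is the homogenization of the Dehornoy floor and is a quasimorphism (see \cite{fh}), so it is unbounded on $\alpha H_0$. Feller \cite{fe} proved that $|\omega(\phi)|\leq2g_4(\widehat\phi)+n-1$ when $\widehat\phi$ is a knot. Hence there are braids $\alpha=\alpha_0,\alpha_1,\ldots,\alpha_r$ with $g_4(\widehat{\alpha_r})>s$, each obtained from the previous one by right multiplication by a conjugate of $w^{\pm1}$.

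Apply Lemma \ref{lemma:generic} (1) to $w,\alpha_0,\ldots,\alpha_r$, and put $\psi_i=\alpha_i\gamma^kw\gamma^{-k}\in\alpha H$. By Lemma \ref{lemma:generic} (2), (\ref{eqn:kappa}) and Theorem \ref{theorem:distance}, for large $k$ all the $\widehat{\psi_i}$ are hyperbolic knots of bridge number $n$, with genus as large as we like. Each $\psi_i^{-1}\psi_{i+1}$ is a conjugate of $w^{\pm1}$, so consecutive slice genera differ by at most $1$. Also $g_4(\widehat{\psi_0})\leq s\leq g_4(\widehat{\psi_r})$. So some $\widehat{\psi_i}$ has slice genus $s$.

(2) Write $\delta=\mu\sigma$ with $\mu=\sigma_1\cdots\sigma_{n-2}$ and $\sigma=\sigma_{n-1}$, and let $c$ be the curve of the half twist $\sigma$. Both $\mu$ and $\sigma$ are roots of Dehn twists about curves, so neither fixes $h^+$, by (C2). Hence $P=h^{-N}\mu h^N$ and $Q=h^{-N}\sigma h^N$ move $c$ by at least $R$ when $N$ is large. Modulo the pure braids in $H$, the braid $\phi_k=P\sigma^kQ\sigma^{-k}$ equals $\delta$. So it lies in $\delta H$ and closes to a knot. It is a product of $n-1$ conjugates of standard generators, so its closure bounds a ribbon surface made of $n$ discs and $n-1$ bands \cite{ru}. This surface is a disc. Now apply Proposition \ref{proposition:twist}.
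\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:powers} and Corollary \ref{cor:subgroup}]
If $\alpha$ does not reverse $\beta$, then $\alpha\beta^+\neq\beta^-$ by (C2). As $k\to\infty$ we have $\alpha\beta^ko\to\alpha\beta^+$ and $(\alpha\beta^k)^{-1}o\to\beta^-$. So (C4) gives $\tau(\alpha\beta^k)\geq k\tau(\beta)-C$ for a constant $C$. The same applies to $\beta^{-1}$. Now (1) follows from (\ref{eqn:kappa}) and Theorem \ref{theorem:distance}, the linear upper bound for the genus coming from Seifert's algorithm.

If $\alpha$ reverses $\beta$, then $\alpha\beta^k$ exchanges $\beta^+$ and $\beta^-$. By (C2) it is periodic, and its order modulo the center is even. A periodic braid is conjugate to a power of $\delta$ or of $\delta\sigma_1$. The permutation of $\delta\sigma_1$ has a fixed point, whereas $\alpha\beta^k$ closes to a knot. So $\alpha\beta^k$ is conjugate to a power of $\delta$. Since $\delta^n$ is central, $n$ is even.

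For the corollary, let $\beta\in H$ be pure and pseudo-Anosov. If some non-periodic braid in $\alpha H$ closes to a knot, then it does not reverse $\beta$ and (1) applies to it. Conversely, a periodic braid never closes to a hyperbolic knot. If $n$ is odd, then (1) applies to $\alpha$. If $\gamma\in H$ is a pure pseudo-Anosov braid independent of $\beta$, then the points $\gamma^j\beta^+$ are distinct, so (1) applies to some $\alpha\gamma^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:bigelow}]
(1) Let $n\geq4$ be even and put $\sigma_n=\delta\sigma_{n-1}\delta^{-1}$. The braids $\sigma_1,\ldots,\sigma_n$ are the half twists about the sides of an $n$-gon, and conjugation by $\delta$ permutes them cyclically. Put
\[ X=\sigma_1^2\sigma_3^2\cdots\sigma_{n-1}^2,\qquad Y=\sigma_2^2\sigma_4^2\cdots\sigma_n^2,\qquad\beta=XY^{-1}. \]
The braids $X$ and $Y$ are multitwists about two multicurves which together fill $D$. So $\beta$ is pseudo-Anosov by Thurston's construction \cite[Theorem 14.1]{fm}, and it is pure. Conjugation by $\delta$ exchanges $X$ and $Y$. Hence $\delta\beta\delta^{-1}=\beta^{-1}$ and $\beta\delta=X\delta X^{-1}$, and therefore
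\[ \beta^{2j}\delta=\beta^j\delta\beta^{-j},\qquad \beta^{2j+1}\delta=(\beta^jX)\,\delta\,(\beta^jX)^{-1}. \]
Thus every $\beta^k\delta$ closes to the unknot. For odd $n\geq5$, take the example in $B_{n-1}\subset B_n$ and destabilize. For odd $n$ there is no pseudo-Anosov counterexample, by Theorem \ref{theorem:powers} applied to a pure power.

The conjecture is clear for $n\leq 2$. Let $n=3$; passing to a power, we may assume that $\beta\neq1$ is pure. The Burau representation at $t=-1$ is a homomorphism $\pi\colon B_3\to\mathrm{SL}_2(\Z)$ with kernel $\langle\delta^6\rangle$, and the determinant of $\widehat\phi$ is $|2-\operatorname{tr}\pi(\phi)|$. If $\pi(\beta)$ has finite order, then $\beta^k\delta=\delta^{6j+1}$ for some $k$ and some $j\neq0$, which closes to a non-trivial torus knot. Otherwise $\pi(\beta)$ is hyperbolic or parabolic. The matrix $\pi(\delta)$ has trace $1$ and no real eigenvector. So $\operatorname{tr}\pi(\beta^k\delta)$ has the form $at^k+(1-a)t^{-k}$ with $|t|>1$, or $\pm(1+ak)$ with $a\neq0$. In both cases the determinants are unbounded.

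(2) By Theorem \ref{theorem:st}, for any braid $\phi$ and any $i$, one of the closures of $\phi\sigma_i^{\pm1}$ has $\chi\leq\chi(\widehat\phi)-1$. Choosing the signs one at a time, we obtain a knot $K$ of the required form with $\chi(K)\leq\chi(\widehat\beta)-(n-1)$. The group of the link $\widehat\beta$ is the quotient of the free group $F_n$ by the relations $x=\beta(x)$. Since $F_n$ is Hopfian and Artin's action is faithful, this quotient is not free of rank $n$. So $\widehat\beta$ is not the trivial link, and $\chi(\widehat\beta)<n$. Hence $\chi(K)<1$.
\end{proof}

It remains to prove Theorem \ref{theorem:distance}. We do this by following the arcs in which a surface meets the pages of the braid fibration.

Let $A$ be the axis of $K=\widehat\phi$. The pages $D_\theta$ $(\theta\in\R/\Z)$ are discs bounded by $A$, marked at their intersections with $K$. The infinite cyclic cover of the exterior of $A$ is $D\times\R$. In it $K$ lifts to vertical lines through the marked points, and a generating deck transformation acts on $D$ by $\phi^{\pm1}$. In this way we identify $D_\theta$ with $D$ for each real number $\theta$.

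We consider compact connected orientable surfaces $F$ of two kinds. Those of the first kind are closed and transverse to $K$. Those of the second kind have interior embedded in $S^3\setminus K$, and each boundary circle is mapped diffeomorphically onto $K$; they will be Seifert surfaces and cabling annuli. We take $F$ transverse to $A$ and put $m=|F\cap A|$. Let $F^\circ$ be obtained from $F$ by removing a small open disc around each point of $F\cap A$ and, for the first kind, the points of $F\cap K$.

\begin{definition}
A \emph{special point} of $F$ is a point of tangency with a page or, for the first kind, a point of $F\cap K$. We assume that there are finitely many. A page is \emph{regular} if it contains no special point, and \emph{singular} otherwise. A singular page is \emph{simple} if it contains only one special point, and this is either a center or saddle away from $K$, or a point of $F\cap K$ which is not a tangency.

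For $v\in F\cap A$ and a regular page $D_\theta$, let $a_v(\theta)$ be the path in $F\cap D_\theta$ that starts at $v$ and ends at another point of $F\cap A$ or at a marked point. We say that $F$ is in \emph{essential position} if no $a_v(\theta)$ cuts off from $D_\theta$ a disc without marked points.
\end{definition}

If $F$ is not in essential position, take an outermost offending path. It bounds a disc $E\subset D_\theta\setminus K$ together with a subarc of $A$ whose interior misses $F$. The interior of $E$ may meet $F$ in circles, but this does not matter: pushing $A$ across $E$ is an isotopy in $S^3\setminus K$ which lowers $m$ by two. So a surface that minimizes $m$ under isotopies fixing $K$ is in essential position. By a small perturbation we can also make all its singular pages simple.

When $F$ is in essential position, $a_v(\theta)$ is a vertex of $\AC$. It is constant between singular pages, and $a_v(\theta+1)=\phi^{\pm1}a_v(\theta)$. Let $J_v$ be the number of singular pages at which it changes.

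\begin{lemma}
\label{lemma:count}
Suppose that $F$ is in essential position and $m\geq1$.
\begin{enumerate}
\item $\sum_vJ_v\leq-6\chi(F^\circ)$.
\item The arcs just before a simple page and those just after it can be isotoped simultaneously to have disjoint interiors.
\item If all singular pages are simple, then $m\,d(\phi)\leq-6\chi(F^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a non-empty finite set of regular pages with at most one singular page between any two consecutive ones. Cut $F^\circ$ along all the arcs $a_v(\theta)$ in these pages. For a resulting region $Z$, let $s(Z)\geq1$ be the number of its sides that come from the arcs. It has equally many sides that are segments of $\partial F^\circ$, and
\[ -\chi(F^\circ)=\sum_Z\Bigl(\frac{s(Z)}2-\chi(Z)\Bigr). \]
Each change counted by $J_v$ happens along a segment of the boundary circle around $v$, and each segment carries at most one change.

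No region is a disc with $s(Z)=1$, because each arc joins two different boundary circles of $F^\circ$. A disc with $s(Z)=2$ lifts to $D\times\R$, and its projection to $D$ is a homotopy between its two arcs that avoids the marked points except possibly at an end. These arcs are then isotopic, so the segments of such a region carry no change. Such a region contributes $0$ to the sum. Every other region satisfies $s(Z)/2-\chi(Z)\geq s(Z)/6$. This proves (1).

(2) Across a simple page, $F\cap D_\theta$ changes by the birth or death of a circle, by a band move, or by a push across a marked point. Since $F$ is two-sided, the band or the push lies on one side of the old intersection. Moving the old intersection slightly to the other side makes it disjoint from the new one, apart from ends at marked points.

(3) By (2), $d(\phi)\leq d_{\AC}(a_v(\theta),a_v(\theta+1))\leq J_v$ for each $v$. Sum over $v$ and use (1).
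\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:distance}]
Write $d=d(\phi)$ and $g=g(K)$. Periodic and reducible braids have translation distance at most $1$. So $\phi$ is pseudo-Anosov, and the exterior of $K\cup A$ is hyperbolic by Thurston's theorem.

(1) Let $F$ be a Seifert surface of genus $g$, isotoped to minimize $m$ and to have only simple singular pages. The linking number of $K$ and $A$ is $n$, so $m\geq n$. Lemma \ref{lemma:count} (3) gives $md\leq6(2g-1+m)$, that is,
\begin{equation}
\label{eqn:genus}
m(d-6)\leq6(2g-1).
\end{equation}
This proves the genus bound, and $K$ is non-trivial. If $K$ is not hyperbolic, then its complement contains an essential torus, or $K$ is a torus knot and has an essential cabling annulus. Isotope this torus or annulus to minimize its intersection with $A$. It cannot miss $A$, since it would then be essential in the exterior of $K\cup A$. If it meets $A$ in $m'\geq1$ points, Lemma \ref{lemma:count} (3) gives $m'd\leq6m'$, a contradiction.

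(2) Keep the Seifert surface $F$, and put $J=\sum_vJ_v$. By (\ref{eqn:genus}) we have $m\leq6(2g-1)$, so Lemma \ref{lemma:count} (1) gives $J\leq42(2g-1)$.

In a regular page, exactly one arc of $F\cap D_\theta$ ends at each marked point. Its other end lies on $A$, because $F$ is oriented and $K$ crosses the page in the same direction at all marked points. These $n$ arcs form a system $\mathbf a(\theta)$ which cuts $D$ into a polygon. In this polygon, a curve $x$ in minimal position becomes $i(x,\mathbf a(\theta))$ chords. Any second system $\mathbf a'$ of this kind whose interior is disjoint from $\mathbf a(\theta)$ becomes $n$ chords. Two straight chords meet at most once, so for all curves $x,y$,
\[ i(x,\mathbf a')\leq n\,i(x,\mathbf a(\theta)),\qquad i(x,y)\leq i(x,\mathbf a(\theta))\,i(y,\mathbf a(\theta)). \]
As $\theta$ increases by $1$, the system changes at most $J$ times, each time to a disjoint system by Lemma \ref{lemma:count} (2). Hence one of $\phi^{\pm1}$ multiplies $i(\cdot,\mathbf a(\theta))$ by at most $n^J$ on every curve. By the second inequality, $\lambda(\phi)=\lambda(\phi^{-1})\leq n^J$.

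(3) The bridge number $b$ is at most $n$. Suppose that $b\leq n-1$. Choose a product region $W=S^2\times(0,1)\subset S^3$ in which $K$ is vertical and whose levels $S_t$ are bridge spheres with $|S_t\cap K|=2b$. Outside $W$ the exterior of $K$ consists of two handlebodies, so $A$ can be isotoped into $W$ in the complement of $K$. However, it cannot be isotoped into a level sphere. Otherwise it would cut that sphere into two discs, each meeting $K$ at least $n$ times, and we would have $b\geq n$.

Consider the positions of $A$ in $W\setminus K$, isotopic to the given one in $S^3\setminus K$, for which the height is a Morse function on $A$ with distinct critical values. Choose one which first minimizes the number of critical points, and then the number of pairs consisting of a maximum and a lower minimum. We carry the pages along by an ambient isotopy fixing $K$. Let $t_1$ be the height of the lowest maximum and let $t_0$ be the next lower critical value, which belongs to a minimum.

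Call $t\in(t_0,t_1)$ \emph{upper} if some page contains a disc disjoint from $K$ which is bounded by an arc of transverse intersection with $S_t$ and a subarc of $A$ whose interior lies above $S_t$. Define \emph{lower} in the same way, with the subarc below $S_t$. Such discs persist under small changes of $t$ and of the page. Values slightly below $t_1$ are upper, as one sees in a page that points downward from $A$ at the maximum. Similarly, values slightly above $t_0$ are lower.

We claim that no $t$ is both upper and lower. Otherwise we can take the two discs in different pages, so that they meet at most in the ends of their subarcs of $A$. Isotope $A$ across both discs. This replaces the two subarcs by arcs in $S_t$.
\begin{itemize}
\item If the subarcs share both ends, then $A$ now lies in $S_t$, which is impossible.
\item If they share one end, then the new horizontal arc can be tilted to have no critical point, and the number of critical points drops.
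\item If they are disjoint, perturb the upper one to have a single maximum just below $t$, and the lower one to have a single minimum just above $t$. Either the number of critical points drops, or one maximum has been lowered and one minimum raised so that they pass each other. In the latter case the number of pairs drops.
\end{itemize}
The last two cases contradict the choice of position, so the claim holds.

Fix a lower value $t_0'$ and an upper value $t_1'>t_0'$. Perturb the level spheres by a small isotopy which preserves $K$ and is the identity near $A$. By general position for one-parameter families of functions, we may assume the following for each $t\in[t_0',t_1']$. The sphere $S_t$ has finitely many special points, and its singular pages are simple with at most one exception. The exceptional page contains either two special points of the types allowed in simple pages, or one special point which is a birth--death tangency or a non-degenerate tangency on $K$.

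The upper values and the lower values form disjoint non-empty open sets, so some $t\in[t_0',t_1']$ is neither. Then $F=S_t$ is in essential position, and $m\geq2$. Since $-\chi(F^\circ)=m+2b-2$, Lemma \ref{lemma:count} (1) gives a point $v$ with
\[ J_v\leq\frac{6(m+2b-2)}m\leq6b. \]

At a simple page, $a_v$ moves by at most $1$ in $\AC$. At the exceptional page, take a small disc around each special point. There are at most two discs. Each contains at most one marked point, and its boundary meets $F$ in at most four points. Outside these discs, the arcs $a_v$ before and after the page can be pushed off each other. Inside each disc they have at most two subarcs each, and two such subarcs meet at most twice in minimal position. So the two arcs meet at most $16$ times. By the usual surgery of arcs \cite{ha}, their distance in $\AC$ is at most $17$. Therefore
\[ d\leq J_v+16\leq6b+16\leq6n+10, \]
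contrary to the hypothesis. Hence $b=n$.
\end{proof}

\end{document}
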